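\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\reals{{\mathbb R}}
\def\E{{\mathbb E}}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\S{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Vertical Decomposition in 3D and 4D via a Single Sampling Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Agarwal, Ezra and Sharir that the complement of the union of $n$ constant-complexity semi-algebraic sets in $\reals^3$ has a vertical decomposition of size $O^*(n^2+U(n))$. Here $U(m)$ bounds the union complexity of any $m$ or fewer of the sets and is either $O^*(m^2)$ or superquadratic, and $O^*(\cdot)$ suppresses subpolynomial factors. The proof compares the family with one random sample during a plane sweep, and uses only univariate envelopes and a union bound. The same inequality yields, in a few lines each, their bounds $O^*(n^3)$ for lower envelopes in $\reals^4$ and $O^*(n^2+X)$ for arrangements in $\reals^3$ with $X$ vertices. We also show that the growth condition on $U$, which earlier statements of the theorem omit, cannot be dropped.
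\end{abstract}

\section{Introduction}

Consider $n$ semi-algebraic sets in $\reals^3$, each described by a bounded number of polynomials of bounded degree. The complement of their union is called the \emph{free space}. Its components can be complicated, and divide-and-conquer methods need them cut into pieces of constant complexity.

The \emph{vertical decomposition} does this in two stages. First, $z$-vertical walls are extended through the free space from all edges and silhouettes of its boundary, which leaves subcells with a single floor and a single ceiling. Second, the $xy$-projection of each subcell is cut into trapezoids by $y$-parallel segments, and the trapezoids are lifted back to prisms. The \emph{size} of the decomposition is the number of prisms. It is governed by the number of pairs of edges that see each other vertically, and the problem is to bound this number when the union has subcubic complexity.

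\paragraph{Related work.}
Chazelle et al.~\cite{CEGS} proved a near-cubic bound for a full arrangement in $\reals^3$. Near-quadratic bounds were obtained for the region between two envelopes by Agarwal, Schwarzkopf and Sharir~\cite{ASS}, and for a single cell by Schwarzkopf and Sharir~\cite{SS}. De Berg, Guibas and Halperin~\cite{BGH} gave an output-sensitive bound for triangles.

The three bounds considered here are due to Agarwal, Ezra and Sharir~\cite{AES24}. Their first proof adapted the partition technique of Koltun and Sharir~\cite{KS} and an idea of Har-Peled~\cite{HP}. They later reported a gap in it, and replaced it in~\cite{AES26} by what they describe as a more involved approach. That proof extends the single-cell analysis of~\cite{SS} to unions, and is then refined separately for sparse arrangements and for envelopes. It is the only complete proof that we know of.

\paragraph{Our contributions.}
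We derive all three bounds from one inequality.

\smallskip
\textit{The inequality.}
Keep each set with probability $p$. Up to logarithmic factors and the cost of the sweep events, the family has at most $p^{-2}$ times as many vertically visible pairs of edges as the sample (Lemma~\ref{lem:main}). Using the walls of the sample in the usual way gives $p^{-3}$, because one such wall cuts through about $1/p$ faces of a planar cross-section. We show that it suffices to keep each wall in \emph{one} of these faces. This is the only new idea. The proof needs no coloring, no analysis of shallow levels, and no earlier bound on cells or overlays in three dimensions.

We borrow the sweep, and the device of erecting the silhouette walls first, from de Berg et al.~\cite{BGH} and Shaul and Halperin~\cite{SH}. The sampling step is the $\varepsilon$-net argument of~\cite{HW}. Cutting into pieces that involve few surfaces, and paying one near-linear factor for floors and another for ceilings, goes back to~\cite{HP,KS,AES24}.

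\smallskip
\textit{Unions.}
We prove the bound $O^*(n^2+n^2\max_{m\le n}U(m)/m^2)$ (Section~\ref{sec:union}). It is $O^*(n^2+U(n))$ when $U(m)=O^*(m^2)$ and when $U(m)/m^2$ is nondecreasing, which are the near-quadratic and superquadratic cases treated in~\cite{AES24}. The statements in~\cite{AES24,AES26} put no growth condition on $U$. We do not prove that literal version, because it is false (Section~\ref{sec:lower}).

\smallskip
\textit{Envelopes and sparse arrangements.}
Each of these bounds follows by computing one expectation (Sections~\ref{sec:env} and~\ref{sec:arr}).

\section{Vertical Decomposition of the Free Space in $\reals^3$}
\label{sec:union}

Let $\S$ consist of $n$ closed semi-algebraic sets of constant complexity in $\reals^3$, called \emph{objects}. As in~\cite{AES26}, the objects and the coordinate frame are assumed to be in general position~\cite[Section 7.1]{SA}. The \emph{silhouette} of an object comprises its boundary points of vertical tangency and the singular curves of its boundary, including the rim if the object is a surface patch.

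For $\R\subseteq\S$, a point is \emph{$\R$-free} if it lies in no object of $\R$, and \emph{free} means $\S$-free. On the boundary of the union of $\R$, two object boundaries meet along an \emph{edge} and three meet at a \emph{vertex}. A \emph{visibility} of $\R$ is a vertical segment with $\R$-free relative interior that joins two edges of $\R$. Any four objects define $O(1)$ visibilities. Let $u(\R)$ be the number of vertices and $V(\R)$ the number of visibilities. We use two standard facts~\cite{SA,SS}.
\begin{itemize}
\item[(F1)] The upper or lower envelope of $j\ge2$ partially defined univariate semi-algebraic functions of constant complexity has $O(j\log j)$ breakpoints.
\item[(F2)] The vertical decomposition of the free space has size $O(V(\S)+u(\S)+n^2\log n)$.
\end{itemize}
It therefore suffices to bound $V(\S)$. To avoid unbounded regions, take a ball containing all visibilities and add its exterior, as an extra object, to every subfamily. This does not decrease $V(\S)$, and it adds $O(m^2)$ vertices to a union of $m$ objects.

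\paragraph{Corridors.}
Sweep space with a plane orthogonal to the $x$-axis, and regard $x$ as time. Within the plane, ``left'' and ``right'' refer to $y$. Each object boundary appears as $O(1)$ $y$-monotone \emph{arcs} that end at silhouette points. From each silhouette point on the boundary of the free region, draw vertical segments up and down until they hit an object. These segments cut the free region into \emph{corridors}.

A corridor lies between the graphs of two continuous functions of $y$, its \emph{floor} and its \emph{ceiling}. Each is a sequence of pieces of arcs, called \emph{sides}. Consecutive sides meet at \emph{corners}, which move along edges. A visibility occurs when a floor corner and a ceiling corner of one corridor have the same $y$-coordinate.

The corridors and their sequences of sides vary continuously, except at the following \emph{events}.
\begin{itemize}
\item[(i)] The plane passes through a vertex.
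\item[(ii)] The plane passes through one of $O(n^2)$ points defined by at most two objects. These are the endpoints, singular points and $x$-critical points of silhouettes and of intersection curves, and the points where a silhouette meets another boundary.
\item[(iii)] A free vertical segment joins a silhouette point to a corner or to another silhouette point.
\end{itemize}
Events are local: each creates or destroys $O(1)$ sides, and cuts or concatenates $O(1)$ floors and ceilings. The events of type (iii) are breakpoints of the envelopes seen upward and downward from the $O(n)$ silhouette curves, so (F1) bounds their number by $O(n^2\log n)$. The same definitions apply to any $\R\subseteq\S$, and the number $D(\R)$ of its events satisfies
\begin{equation}\label{eq:D}
D(\R)=O\bigl(u(\R)+(|\R|+1)^2\log n\bigr).
\end{equation}

\paragraph{A good sample.}
A \emph{track} is a curve in the $xy$-plane that is either a line $x=\mathrm{const}$ or the projection of an $x$-monotone branch of a silhouette or of an intersection curve of two boundaries. A \emph{passage} is a family of maximal free vertical segments that varies continuously over an open arc of a track. The bottom endpoints form its floor and the top endpoints its ceiling. For example, the part of a corridor between two vertical lines is a passage. A \emph{$p$-sample} of a family keeps each member independently with probability $p$.

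\begin{lemma}\label{lem:sample}
There is $L=O(p^{-1}\log^2 n)$ such that, with probability at least $1/2$, a $p$-sample $\R$ of $\S$ is \emph{good} in the following sense: every floor or ceiling of a passage that meets at most two objects of $\R$ has at most $L$ breakpoints.
\end{lemma}

\begin{proof}
There are $n^{O(1)}$ combinatorially different vertical sections over tracks, and the free part of each splits into $O(n^2)$ vertical trapezoids. The set of objects on the floor or ceiling of a passage is determined by the trapezoids in which it starts and ends. Hence only $n^{O(1)}$ such sets occur.

Let $k=\lceil Cp^{-1}\log n\rceil$. A set of at least $3k$ objects has at most two members in $\R$ with probability at most $3(1-p)^k\le 3n^{-C}$, since one of three disjoint groups of size $k$ must be missed. So for a large constant $C$, with probability at least $1/2$, every floor or ceiling that meets at most two objects of $\R$ meets fewer than $3k$ objects in all. It is an envelope of the arcs of these objects that lie on its side of the passage, so it has $O(k\log n)$ breakpoints by (F1).
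\end{proof}

\paragraph{Screens.}
Fix a good sample $\R$, a time that is not an event of $\S$ or $\R$, and a corridor $f$ of $\S$. Call a side \emph{marked} if it belongs to an object of $\R$. A \emph{switch} is a pair $(\varphi,\psi)$ of marked sides of the floor of $f$, in left-to-right order, that belong to different objects and have no marked side between them.

Shoot rays downward from $f$, ignoring the objects outside $\R$. The points hit form the \emph{$\R$-floor} of $f$, which contains all marked sides of the floor. The $\R$-floor follows a single arc except at \emph{breaks}, where the point hit is a corner or a silhouette point of $\R$. So there is a break between the two sides of any switch, possibly at an endpoint of one of them.

For every switch \emph{except the leftmost one} of $f$, take the leftmost such break $v$, and draw the vertical segment across $f$ that lies above $v$. We call this segment a \emph{floor screen} and $v$ its \emph{anchor}. Ceiling screens are defined symmetrically.

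The screens of both kinds cut the corridors into \emph{rooms}. The floor of a room contains no switch other than the leftmost switch of its corridor, so it meets at most two objects of $\R$. The same holds for its ceiling. Since $\R$ is good, \emph{every room has $O(L)$ corners}.

Many corridors may lie above the same break. Skipping the leftmost switch ensures that only one of them uses it.

\begin{lemma}\label{lem:unique}
A point anchors at most one floor screen and at most one ceiling screen.
\end{lemma}

\begin{proof}
Suppose that corridors $f$ and $f'$ have floor screens anchored at $v$, with $f'$ below $f$. Let $(\varphi,\psi)$ be the switch of $f$ that defines its screen, and let $\alpha$ be the arc containing $\varphi$. By the choice of $v$, the $\R$-floor of $f$ follows $\alpha$ from $\varphi$ up to the vertical line through $v$. Over this range, consider the pocket between $\alpha$ and the floor of $f$. Its interior is $\R$-free, and it is closed off on the left at the right endpoint of $\varphi$, where $\alpha$ meets the floor of $f$.

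Just to the left of $v$, the corridor $f'$ lies in the pocket. It can cross neither $\alpha$ nor the floor of $f$, so all of $f'$ to the left of $v$ lies in the pocket. Hence all marked floor sides of $f'$ to the left of $v$ lie on $\alpha$. The switch that defines the screen of $f'$ is then the leftmost switch of $f'$, a contradiction. Ceilings are symmetric.
\end{proof}

\paragraph{Counting visibilities.}
We now let time run.

\begin{lemma}\label{lem:main}
If $\R$ is good, then $V(\S)=O(L^2W)$, where $W=V(\R)+D(\R)+D(\S)$.
\end{lemma}

\begin{proof}
\emph{Each event of $\S$ or $\R$ creates, destroys or re-anchors $O(1)$ screens.}
While a switch $(\varphi,\psi)$ persists, no break can pass through $\varphi$ or $\psi$, and the breaks between them appear, vanish or change order only at events of $\R$. So screens move continuously between events. An event of $\S$ edits floors and ceilings in $O(1)$ places, and each edit affects $O(1)$ switches, including those that become or cease to be leftmost. If an event of $\R$ re-anchors a screen, then the old or the new anchor is one of the $O(1)$ corners and silhouette points that take part in the event. By Lemma~\ref{lem:unique} there are $O(1)$ such screens.

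\smallskip
\emph{Corners run into screens $O(LW)$ times.}
Cut the lifetime of each screen into \emph{episodes}, at the moments when it is re-anchored or its anchor takes part in an event or a visibility of $\R$. By the previous step and Lemma~\ref{lem:unique}, there are $O(W)$ episodes in total.

During an episode the anchor moves over one track, and the screen stays away from the ends of its corridor, so it sweeps out a passage. The screen is contained in the maximal $\R$-free vertical segment that issues from its anchor, so objects of $\R$ can touch it only at the ends of that segment. One end is the anchor, which stays on the same one or two objects. The other end stays on a single object, since leaving it would be an event or a visibility of $\R$ involving the anchor. As $\R$ is good, the floor and the ceiling of the passage have at most $L$ breakpoints each. A corner that runs into the screen produces such a breakpoint, so this happens $O(L)$ times per episode.

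\smallskip
\emph{There are $O(L^2W)$ visibilities.}
Call a floor corner and a ceiling corner \emph{roommates} if they lie in the same corridor and no screen lies strictly between them. The two corners of a visibility are roommates, and a pair of corners yields $O(1)$ visibilities. It thus suffices to count the pairs that become roommates. There are none when the sweep starts, outside the ball, and new pairs arise in two ways.
\begin{itemize}
\item A corner runs into a screen. It gains $O(L)$ roommates, and this happens $O(LW)$ times.
\item An event occurs. New pairs lie only in the $O(1)$ rooms that contain an edit or the former position of a screen. This gives $O(L^2)$ pairs for each of at most $W$ events.
\end{itemize}
The total is $O(L^2W)$.
\end{proof}

\paragraph{Iterating.}
Put $h=\bigl\lceil\sqrt{\log n/\log\log n}\,\bigr\rceil$ and $p=n^{-1/h}$. Let $\R_0=\S$, and let $\R_{j+1}$ be a $p$-sample of $\R_j$, so that $\R_j$ is a $p^j$-sample of $\S$. Lemmas~\ref{lem:sample} and~\ref{lem:main} apply to each $\R_j$ in place of $\S$, with the same $L$. Given $\R_j$, the sample $\R_{j+1}$ is good with probability at least $1/2$. Hence, for some $K=O(\log^4 n)$ with $K\ge1$,
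\[
\E V(\R_j)\le Kp^{-2}\bigl(\E V(\R_{j+1})+\E D(\R_{j+1})+\E D(\R_j)\bigr).
\]
Applying this for $j=0,\dots,h-1$ gives
\[
V(\S)\le K^h\Bigl(n^2\,\E V(\R_h)+2p^{-2}\sum_{j=0}^{h}p^{-2j}\,\E D(\R_j)\Bigr).
\]
Since $\R_h$ is a $(1/n)$-sample, $\E V(\R_h)=O(\E(|\R_h|+1)^4)=O(1)$. By~\eqref{eq:D}, we have $p^{-2j}\E D(\R_j)=O(p^{-2j}\E u(\R_j)+n^2\log n)$. Finally, $K^hp^{-2}=2^{O(\sqrt{\log n\log\log n})}$, which is subpolynomial. Together with (F2), this proves the following.

\begin{theorem}\label{thm:sample}
Let $Q=\{n^{-j/h}\mid 0\le j\le h\}$, and let $\S_q$ denote a $q$-sample of $\S$. The vertical decomposition of the free space of $\S$ has size
\[
O^*\Bigl(n^2+\sum_{q\in Q}q^{-2}\,\E u(\S_q)\Bigr).
\]
\end{theorem}

Now put $\mu=\max_{1\le m\le n}U(m)/m^2$. For $q\ge1/n$ we have $\E u(\S_q)\le\mu\,\E|\S_q|^2\le2\mu q^2n^2$. Since $|Q|=O^*(1)$, the main theorem follows.

\begin{theorem}\label{thm:main}
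Suppose that any $m$ or fewer of $n$ given constant-complexity semi-algebraic sets in $\reals^3$ have a union of complexity at most $U(m)$. Then the complement of the union of all $n$ sets has a vertical decomposition of size $O^*(n^2+n^2\max_{m\le n}U(m)/m^2)$. In particular, the size is $O^*(n^2+U(n))$ if $U(m)=O^*(m^2)$ or if $U(m)/m^2$ is nondecreasing.
\end{theorem}

\section{Vertical Decomposition of Trivariate Lower Envelopes}
\label{sec:env}

Let $\F$ consist of $n$ trivariate semi-algebraic functions of constant complexity. As in~\cite{AES24}, we take them to be continuous, totally defined and in general position. For $a\in\F$, let $\S^a$ consist of the $n-1$ sets $\{\xi\in\reals^3\mid b(\xi)\le a(\xi)\}$ with $b\ne a$. The free space of $\S^a$ is the region where $a$ alone attains the lower envelope. The vertical decompositions of these $n$ regions together form that of the minimization diagram, and their prisms lift to a decomposition of the region below the envelope in $\reals^4$.

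\begin{theorem}
The minimization diagram of $\F$ has a vertical decomposition of size $O^*(n^3)$.
\end{theorem}

\begin{proof}
Let $\F_q$ be a $q$-sample of $\F$, with $q\ge1/n$. Conditioned on $a\in\F_q$, its other members define a $q$-sample of $\S^a$. Each vertex of the union of that sample corresponds to a vertex of the lower envelope of $\F_q$ on the graph of $a$, and each vertex of the envelope lies on four graphs. The undecomposed envelope of $m$ such functions has $O^*(m^3)$ vertices~\cite{Sh}. Therefore
\[
q\sum_{a\in\F}\E u(\S^a_q)=O^*\bigl(\E|\F_q|^3\bigr)=O^*(q^3n^3).
\]
Summing Theorem~\ref{thm:sample} over $a\in\F$ gives $O^*(n^3)$.
\end{proof}

\section{Vertical Decomposition of Sparse Arrangements in $\reals^3$}
\label{sec:arr}

When the objects are surfaces or surface patches, the free space consists of all three-dimensional cells of their arrangement. A vertex survives in $\S_q$ exactly when its three surfaces do. If the arrangement has $X$ vertices, then $q^{-2}\E u(\S_q)\le qX\le X$, and Theorem~\ref{thm:sample} gives the following.

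\begin{theorem}
An arrangement of $n$ constant-complexity semi-algebraic surfaces or surface patches in $\reals^3$ with $X$ vertices has a vertical decomposition of size $O^*(n^2+X)$.
\end{theorem}

\section{Necessity of the Growth Condition}
\label{sec:lower}

This section is not used in the proofs above. It shows that the bound $O^*(n^2+U(n))$ fails for general monotone $U$. The construction is modeled on the familiar grid examples with many point--line incidences.

\begin{proposition}\label{prop:lower}
For arbitrarily large $n$ there are $n$ constant-complexity semi-algebraic sets in $\reals^3$, in general position, such that every subfamily has a union of complexity $O(n^{20/9})$, while the vertical decomposition of the free space has size $\Omega(n^{7/3})$.
\end{proposition}

\begin{proof}
Let $t$ be a large integer, $\rho=1/(10t)$, and $\delta_c=\rho\sqrt{1+c^2}$, so that $\delta_c<1/4$ for $c\le t$. We work in the box $B=[0,t^2]^2\times[0,t]$. For integers $1\le c\le t$ and $0\le j\le2t^2$, take the \emph{$x$-slab}
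\[
j+\delta_c\le x+cz\le j+1-\delta_c,
\]
and the \emph{$y$-slab} defined in the same way with $y$ in place of $x$. There are $n=\Theta(t^3)$ slabs.

\smallskip
\emph{Visibilities.}
The polygon $\{(x,z)\mid |x+cz|\le\delta_c \text{ for } c=1,\dots,t\}$ is circumscribed about the disk of radius $\rho$ centered at the origin. Its lower boundary touches the disk at $t$ points of the negative quadrant. Between these points lie $t-1$ vertices $(\xi,\zeta)$, each with $\xi<0$ and $-\rho<\zeta<0$.

Choose any two such vertices $(\xi,\zeta)$ and $(\xi',\zeta')$, and consider the vertical segment from $(\xi,-\xi',\zeta)$ to $(\xi,-\xi',-\zeta')$. Along it, $x+cz$ starts at $-\delta_c$ or above, increases, and stays below $c\rho<\delta_c$. Symmetrically, $y+cz$ stays above $-\delta_c$ and ends at $\delta_c$ or below. So the translate of the segment by any integer point interior to $B$ has a free relative interior, and joins an edge of two $x$-slabs to an edge of two $y$-slabs. This gives $\Omega(t^5\cdot t^2)=\Omega(n^{7/3})$ visibilities. Each is a vertical edge of a prism, so there are $\Omega(n^{7/3})$ prisms.

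\smallskip
\emph{Unions.}
Fix any subfamily, and view its $x$-slabs as strips in the rectangle $[0,t^2]\times[0,t]$. Cut the rectangle into $16t^4$ cells of size $\frac14\times\frac1{4t}$. Within a cell, $x+cz$ varies by at most $1/2$, so at most one boundary line of each strip meets the cell, and the uncovered part of the cell is convex. The uncovered part of the rectangle thus consists of $O(t^4)$ faces of an arrangement of $O(t^3)$ lines. Any $M$ faces in an arrangement of $N$ lines have $O(M^{2/3}N^{2/3}+M+N)$ vertices in total~\cite{CEGSW}. Our faces therefore have $O(t^{14/3})$ vertices.

Each of these vertices corresponds to a $y$-parallel line. The $y$-slabs meet this line in intervals of length greater than $1/2$, so it carries $O(t^2)$ vertices of the union within $B$. Up to exchanging $x$ and $y$, every vertex of the union interior to $B$ arises in this way. There are $O(n^2)$ further vertices on $\partial B$. Hence the union has complexity $O(t^{20/3}+n^2)=O(n^{20/9})$.

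\smallskip
\emph{General position.}
To confine the free space to the box, add to each slab the exterior of its own slightly enlarged copy of $B$, with the copies strictly nested. Shift the planes slightly so that no three share a line and no four share a point. Neither step affects the two estimates. After that, a sufficiently small generic perturbation preserves the visibilities found above and the combinatorial structure of every union.
\end{proof}

\section{Conclusion}

All three bounds follow from Lemma~\ref{lem:main}, whose geometric content is that a corner or silhouette point of the sample has to serve only one corridor. We close with two questions.
\begin{itemize}
\item Can the factor $2^{O(\sqrt{\log n\log\log n})}$ in Theorem~\ref{thm:sample} be made polylogarithmic?
\item What is the best bound in terms of $n$ and the single value $U(n)$? Since we may assume $U(m)=O(m^3)$, Theorem~\ref{thm:main} gives $O^*(n^2+n^2U(n)^{1/3})$, while Proposition~\ref{prop:lower} rules out $O^*(n^2+U(n))$.
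\end{itemize}

\end{document}
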